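# A self-normalization approach for moderate deviations of Fisher's periodogram statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher's test for a hidden periodicity is based on the largest ordinate of the self-normalized periodogram. When many series are tested at once, its Gumbel approximation must have small relative error far into the tail. Liu and Shao proved this up to levels $o(n^{1/3})$ for i.i.d. noise with a finite fourth moment. They conjectured that a third moment suffices, and asked for the largest possible range. We prove the conjecture, and give a necessary and sufficient condition on the range for every law with a moment of order greater than two. With four moments the range is exactly $o(n^{1/2})$, unless the noise is skewed and $n$ is a multiple of three. In that case it ends at an explicit multiple of $n^{1/3}(\log n)^{2/3}$. We also show that, once the frequency $2\pi/3$ is left out, the test is asymptotically conservative down to exponentially small significance levels, uniformly over all noise distributions.

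**Keywords:** Cramér-type moderate deviation; Fisher's test; heavy tail; hidden periodicity; self-normalized periodogram

## 1. Introduction

Tests for hidden periodicity are among the oldest tools of time series analysis. In fields such as gene expression analysis they are applied to thousands of series simultaneously, so that very small tail probabilities have to be approximated.

Let $X,X_1,\dots,X_n$ be independent and identically distributed (i.i.d.) random variables. Put $q=\lfloor (n-1)/2\rfloor$ and $\omega_j=2\pi j/n$, and define
$$
I_n(\omega)=\frac1n\Big|\sum_{t=1}^nX_te^{\mathrm it\omega}\Big|^2,\qquad
R_j=\frac{I_n(\omega_j)}{q^{-1}\sum_{k=1}^qI_n(\omega_k)},\qquad
F_n=\max_{1\le j\le q}R_j ,
$$
with $0/0=0$. Fisher [6] found the law of $F_n$ for Gaussian noise. Davis and Mikosch [4] derived the Gumbel limit of the largest ordinate under a moment of order greater than two, and Lin and Liu [10] weakened this condition. Mikosch, Resnick and Samorodnitsky [13] studied the case of infinite variance.

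Liu and Shao [12] asked for the largest $z_n$ such that
$$
\sup_{0\le z\le z_n}\Big|\frac{P(F_n\ge z)}{G_n(z)}-1\Big|\to0,\qquad G_n(z)=1-\exp(-qe^{-z}).\tag{1.1}
$$
They proved (1.1) for $z_n=o(n^{1/3})$ when $EX^4<\infty$, and conjectured after their Theorem 2.3 that $E|X|^3<\infty$ is enough. They also asked whether $F_n$ has an expansion like that of Wang [16] for Student's statistic, which reaches levels $o(n^{1/2})$.

For a single self-normalized sum, the third moment theory is due to Shao [14] and Jing, Shao and Wang [8]. Liu, Shao, Shi and Xu [11] and Jing, Liu, Wang and Zhou [7] recently obtained multivariate results for Hotelling-type statistics. These concern one vector sum normalized by a matrix, whereas $F_n$ is a maximum over about $n/2$ frequencies with a common scalar normalizer.

In this paper we settle the conjecture and both questions. Self-normalization also appears in the approach of Akashi, Liu and Taniguchi [1] to stable processes. They work with the self-normalized periodogram of Klüppelberg and Mikosch [9], whose moments exist for any noise, and evaluate these moments by symmetry and by orthogonality at the Fourier frequencies. We consider exponential moments, and find that averaging over the Fourier phases can replace symmetry. For **every** law of $X$, all real $\beta,\varphi$ and every $\omega_j\ne2\pi/3$, $1\le j\le q$,
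$$
E\exp\Big\{\sqrt2\,\beta\sum_{t=1}^nX_t\cos(t\omega_j-\varphi)-\frac{\beta^2}2\sum_{t=1}^nX_t^2\Big\}\le1.\tag{1.2}
$$
Inequalities of this form are classical for symmetric variables, as is the device of mixing them over a parameter (de la Peña, Lai and Shao [5]). Tilting by a linear minus a quadratic term comes from [8, 14]. The new features here are the absence of a skewness term at all frequencies but one, and the effect of that one frequency on the maximum.

Section 2 gives the setting and the results that we quote. Section 3 determines the range of (1.1), and Section 4 treats arbitrary noise. Examples are given in Section 5, and all proofs are collected in Section 6.

We write $|\cdot|$ for the Euclidean norm, $\langle a_t\rangle=n^{-1}\sum_{t=1}^na_t$, and $\chi(u)=\max\{-1,\min(u,1)\}$. The modified Bessel functions are denoted by $B_k$, so that $e^{v\cos\varphi}=B_0(v)+2\sum_{k\ge1}B_k(v)\cos k\varphi$. The letters $c,C$ stand for positive constants which may change from line to line.

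## 2. Fundamental setting

The statistic $F_n$ is invariant under changes of location and scale. In Sections 2 and 3 we impose the following condition.

**Assumption 2.1.** $EX=0$, $EX^2=1$, and $E|X|^p<\infty$ for some $p>2$.

The size of the error in (1.1) will be measured by
$$
\Delta_n(z)=nE\min\{z^2X^4/n^2,\,1\}.
$$
To describe the error exactly, put $m_k(\beta)=nE\chi(\beta X)^k$. For $0\le z/q<P(X\ne0)$, let $b=b_n(z)\ge0$ be the unique solution of $m_2(b)=nz/q$. It increases with $z$, and $b^2\sim z/q$ as $z/n\to0$. Define
$$
\Psi_n(z)=nE\big\{1-e^{-b^2X^2/2}B_0(\sqrt2\,bX)\big\}+\frac{z^2}{4n},\qquad
\kappa_n(z)=\frac{m_3(b)}{6\sqrt2}.\tag{2.1}
$$
If $\Delta_n(z)$ stays bounded, then $z/n\to0$, so these quantities are well defined for large $n$.

We use three known results.

**(A)** (Liu and Shao [12], Theorem 2.1(i).) If $\operatorname{Var}X=1$ and $n^{1+d}P(|X|\ge\sqrt{n\log n})\to0$ for some $d>0$, then $P(\max_{j\le q}I_n(\omega_j)\ge z)/G_n(z)\to1$ uniformly in $0\le z\le\log q+d\log n$.

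**(B)** (Bentkus [3].) Let $W=\sum_tw_t$ be a sum of independent vectors in $\mathbb R^2$, with nonsingular $\Sigma=\operatorname{Cov}W$. Let $N$ be Gaussian with the same mean and covariance. For every convex set $D$,
$$
|P(W\in D)-P(N\in D)|\le C\sum_tE|\Sigma^{-1/2}(w_t-Ew_t)|^3 .
$$

**(C)** (Soni [15].) $0\le B_{k+1}(v)\le B_k(v)$ for $v\ge0$ and $k\ge0$.

We also recall that $B_0$ is even and increasing on $[0,\infty)$, that $\log B_0$ is 1-Lipschitz, and that $B_0(v)\sim e^v/\sqrt{2\pi v}$ as $v\to\infty$.

## 3. Main results

Our first theorem is the expansion of the tail. Here and below, $n$ may run through any subsequence of the integers.

**Theorem 3.1.** *Suppose that Assumption 2.1 holds, and fix $K>0$. Uniformly over all $z\ge0$ with $\Delta_n(z)\le K$,*
$$
\frac{P(F_n\ge z)}{G_n(z)}=(1+o(1))\Big\{e^{-\Psi_n(z)}+\mathbf 1_{\{3\mid n\}}\frac{B_0(\kappa_n(z))}{q}\,e^{O(\Delta_n(z))}\Big\}.\tag{3.1}
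$$
*Moreover, $c\Delta_n(z)\le\Psi_n(z)\le C\Delta_n(z)$ in this range for large $n$.*

The second term in (3.1) is the contribution of the single frequency $2\pi/3$. The next theorem identifies the largest possible range.

**Theorem 3.2.** *Under Assumption 2.1, relation (1.1) holds if and only if*
$$
\Delta_n(z_n)\to0\qquad\text{and}\qquad \mathbf 1_{\{3\mid n\}}B_0(\kappa_n(z_n))=o(n).
$$

In terms of moments this reads as follows, where $\gamma=EX^3$ when it exists.

**Corollary 3.1.** *Suppose that Assumption 2.1 holds.*

*(i) Relation (1.1) holds, along all integers $n$, for every sequence $z_n=o(n^{1/3})$ if and only if $P(|X|>u)=O(u^{-3})$. In particular, the conjecture of Liu and Shao is true.*

*(ii) If $E|X|^p<\infty$ with $2<p\le3$, then (1.1) holds for $z_n=O(n^{1-2/p})$.*

*(iii) Let $\gamma=0$ or $3\nmid n$. Then (ii) extends to $3<p<4$, and if $EX^4<\infty$, then (1.1) holds for $z_n=o(n^{1/2})$.*

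*(iv) In all cases, (1.1) implies $z_n=o(n^{1/2})$.*

*(v) Let $E|X|^p<\infty$ for some $p>3$, $\gamma\ne0$ and $3\mid n$. Put*
$$
z_n^*=\big(3\log n/|\gamma|\big)^{2/3}n^{1/3}.
$$
*Then (1.1) holds with $z_n=\lambda z_n^*$ for fixed $\lambda<1$, whereas $P(F_n\ge\lambda z_n^*)/G_n(\lambda z_n^*)\to\infty$ for fixed $\lambda>1$.*

**Corollary 3.2.** *If in addition $EX^4<\infty$, then uniformly in $0\le z\le K\sqrt n$,*
$$
\frac{P(F_n\ge z)}{G_n(z)}=(1+o(1))\Big\{\exp\Big(-\frac{(EX^4+1)z^2}{4n}\Big)+\frac{\mathbf 1_{\{3\mid n\}}}qB_0\Big(\frac{\gamma z^{3/2}}{3\sqrt n}\Big)e^{O(z^2/n)}\Big\}.
$$

**Remark 3.1.** Corollary 3.2 is an expansion of the kind asked for in [12]. For Student's statistic, levels beyond $n^{1/3}$ require a correction for skewness. For Fisher's statistic no correction is needed up to $o(n^{1/2})$: it is enough to discard one observation when $3\mid n$.

## 4. Noise with arbitrary distribution

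We now drop Assumption 2.1. Let $F_n^*$ be the maximum of $R_j$ over those $j\le q$ with $\omega_j\neq2\pi/3$. Thus $F_n^*=F_n$ when $3\nmid n$.

**Theorem 4.1.** *There are an absolute constant $\varepsilon_0>0$ and a universal sequence $\delta_n\to0$ such that, for every law of $X$,*
$$
P(F_n^*\ge z)\le(1+\delta_n)\,qe^{-z},\qquad 0\le z\le\varepsilon_0n.
$$

**Remark 4.1.** The theorem covers stable noise of any index and skewness, and laws that depend on $n$. It says that $qe^{-F_n^*}$ is a valid $p$-value, up to the factor $1+\delta_n$, at every significance level above $qe^{-\varepsilon_0n}$. Hence the Bonferroni procedure asymptotically keeps its level for up to $e^{\varepsilon_0n/2}$ series, whatever their noise laws. By Corollary 3.1(v), the frequency $2\pi/3$ cannot be included. We have not computed $\varepsilon_0$ or a rate for $\delta_n$.

## 5. Numerical examples

For Gaussian noise, Fisher's formula
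$$
P(F_n\ge z)=\sum_{k\ge1}(-1)^{k-1}\binom qk(1-kz/q)_+^{q-1}
$$
gives a check on Corollary 3.2, which predicts the ratio $e^{-z^2/n}$. For $n=1001$, direct evaluation gives the following values.

| $z$ | 20 | 30 | 40 |
|---|---|---|---|
| $P(F_n\ge z)/G_n(z)$ | 0.69 | 0.42 | 0.20 |
| $e^{-z^2/n}$ | 0.67 | 0.41 | 0.20 |

For centered exponential noise, $\gamma=2$. At the level $z=n^{2/5}$, Corollary 3.2 shows that the ratio tends to $1$ along integers not divisible by three, and to infinity along multiples of three.

## 6. Proofs

### 6.1. Auxiliary results

In this subsection the law of $X$ is arbitrary, and all constants are absolute. Put $g(u,a)=e^{au-u^2/2}$.

The *order* of $\omega_j$ is $r=n/\gcd(j,n)$. As $t$ runs from $1$ to $n$, the points $e^{\mathrm it\omega_j}$ cover the $r$th roots of unity uniformly. For $1\le j\le q$ we have $r\ge3$, with equality only if $\omega_j=2\pi/3$.

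**Lemma 6.1.** *If $r\ge4$ and $a_t=\sqrt2\cos(t\omega_j-\varphi)$, then for all real $u$,*
$$
\langle g(u,a_t)\rangle\le e^{-u^2/2}\cosh^2(u/\sqrt2)\le1-c\chi(u)^4 .
$$
*The same bound holds for $e^{-u^2/2}B_0(\sqrt2u)$.*

*Proof.* Replacing $\varphi$ by $\varphi+\pi$ if necessary, assume $v=\sqrt2u\ge0$. By (C),
$$
\langle e^{ua_t}\rangle=B_0(v)+2\sum_{k\ge1}B_{kr}(v)\cos(kr\varphi)\le B_0(v)+2\sum_{k\ge1}B_{4k}(v).
$$
The last expression is at least $B_0(v)$. It is the average for $r=4$ and $\varphi=0$, namely $(e^v+2+e^{-v})/4=\cosh^2(v/2)$. Finally, $e^{-u^2/2}\cosh^2(u/\sqrt2)$ is less than $1$ for $u\ne0$, equals $1-u^4/24+O(u^6)$ near zero, and vanishes at infinity. ∎

Since the $X_t$ are i.i.d. and $y\le e^{y-1}$, the left side of (1.2) is at most $\exp\{nE\langle g(\beta X,a_t)-1\rangle\}$. So Lemma 6.1 proves (1.2).

For $b>0$ write $\Lambda=m_4(b)$. We have $\chi(\beta X)=(\beta/b)\chi(bX)$ when $\beta\le4b$ and $|bX|\le1/4$, while $nP(|bX|>1/4)\le256\Lambda$. Therefore, for $0<\beta\le4b$,
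$$
m_k(\beta)=(\beta/b)^km_k(b)+O(\Lambda)\quad(k=1,2,3),\qquad m_4(\beta)\le256\Lambda.\tag{6.1}
$$
Call a pair $(x,b)$ *admissible* if
$$
x\ge2,\qquad m_2(b)=x^2,\qquad|m_1(b)|\le2x\sqrt\Lambda .
$$
For such a pair, $|\chi|\le1$ and the Cauchy–Schwarz inequality give
$$
x^4/n\le\Lambda\le x^2,\qquad nE|\chi(bX)|^3\le x\sqrt\Lambda.\tag{6.2}
$$

We treat three cases together. In the *regular* case ($r\ge4$) and the *resonant* case ($r=3$), let $v_t=\sqrt2(\cos t\omega_j,\sin t\omega_j)$. In the *pair* case, let $v_t\in\mathbb R^4$ be the concatenation of these vectors for two distinct indices $j,k\le q$.

Let $f_t=1$ for odd $n$ and $f_t=(1,(-1)^t)$ for even $n$. The coordinates of $(v_t,f_t)$ are orthonormal with respect to $\langle\cdot\rangle$. Put
$$
Y=\sum_tX_tv_t,\quad U=\sum_tX_tf_t,\quad V^2=\sum_tX_t^2,\quad T=\frac{|Y|}V,\quad s=\frac{|U|}V,
$$
$$
A(x)=\{V>0,\ T^2\ge x^2(1-s^2/n)\}.
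$$
Parseval's identity gives $2\sum_{k\le q}I_n(\omega_k)=V^2-|U|^2/n$, so $s^2\le n$. For a single frequency, $I_n(\omega_j)=|Y|^2/(2n)$. Hence, with $x^2=nz/q$,
$$
\{V>0,\ T\ge x\}\subset\{R_j\ge z\}\subset A(x).\tag{6.3}
$$
In the pair case, likewise, $\{R_j\ge z,\ R_k\ge z\}\subset A(\sqrt2x)$.

**Lemma 6.2.** *There are $c_0,C_0>0$ and $\theta_0\in(0,1/4]$ with the following property. Let $(x,b)$ be admissible, $0<\beta\le4b$, $|\mathbf e|=1$, $|\eta|\le1$ and $|\theta|\le\theta_0$. Then the variable*
$$
\xi=\beta(\mathbf e\cdot Y+\eta\cdot U)-(\tfrac12-\theta)\beta^2V^2
$$
*satisfies*
$$
\log Ee^\xi\le\theta m_2(\beta)+\rho(\beta)+C_0\big(|\eta|x\sqrt\Lambda+|\eta|^2x^2\big),
$$
*where*
$$
\rho(\beta)=\begin{cases}-c_0m_4(\beta)&\text{(regular case)},\\ |m_3(\beta)|/(6\sqrt2)+C_0\Lambda&\text{(resonant case)},\\ C_0x\sqrt\Lambda&\text{(pair case)}.\end{cases}
$$

*Proof.* For $|a|\le4$ and $|\theta|\le1/4$, and with $\chi=\chi(u)$,
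$$
e^{au-(1/2-\theta)u^2}=1+a\chi+\Big(\frac{a^2-1}2+\theta\Big)\chi^2+\Big(\frac{a^3-3a}6+\theta a\Big)\chi^3+O(\chi^4).\tag{6.4}
$$
The partial derivatives of the remainder in $a$ and $\theta$ are also $O(\chi^4)$. This follows from Taylor's formula for $|u|\le1$, and from boundedness for $|u|>1$.

Let $a_t=\mathbf e\cdot v_t$ and $a_t'=a_t+\eta\cdot f_t$. Then $\langle a_t\rangle=0$, $\langle a_t^2\rangle=1$, and
$$
|\langle a_t'\rangle|\le|\eta|,\qquad\langle a_t'^2\rangle=1+|\eta|^2,\qquad\langle a_t'^3\rangle=\langle a_t^3\rangle+O(|\eta|).
$$
Use independence and $\log y\le y-1$, and compare (6.4) at $(a_t',\theta)$ with (6.4) at $(a_t,0)$. With all $m_k$ evaluated at $\beta$, this gives
$$
\log Ee^\xi\le nE\langle g(\beta X,a_t)-1\rangle+\theta m_2+C\big\{|\eta|(|m_1|+|m_3|+m_4)+|\eta|^2m_2+|\theta|m_4\big\}.
$$
By (6.1) and (6.2), $|m_1|+|m_3|+m_4\le Cx\sqrt\Lambda$ and $m_2\le Cx^2$.

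In the regular case the first term on the right is at most $-cm_4$ by Lemma 6.1, and it absorbs $C|\theta|m_4$ if $\theta_0$ is small. In all cases it equals $\langle a_t^3\rangle m_3/6+O(m_4)$, which settles the pair case. In the resonant case, $\langle a_t^3\rangle=2^{-1/2}\cos3\varphi$ for $\mathbf e=(\cos\varphi,\sin\varphi)$. ∎

For the rest of this subsection put $h=b^2V^2-x^2$. Let $\kappa=m_3(b)/(6\sqrt2)$ in the resonant case, and $\kappa=0$ in the regular case.

**Lemma 6.3.** *There is $\varepsilon_1>0$ such that the following hold for admissible $(x,b)$ with $x^2\le\varepsilon_1n$.*

*(a) In the regular case, $P(A(x))\le Cx^{10}\exp(-x^2/2-c\Lambda)$.*

*(b) In the pair case, $P(A(x))\le Cx^{10}\exp(-x^2/2+Cx\sqrt\Lambda)$.*

*(c) In the regular and resonant cases, if $\Lambda\le x^{1/10}$, then*
$$
P\big(A(x),\ \max(|h|,s)>x^{3/4}\big)\le C\exp(-x^2/2+|\kappa|-cx^{3/4}).
$$

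*Proof.* We have $b^2V^2\ge\sum_t\chi(bX_t)^2$, and $e^{-3y}\le1-(1-e^{-3})y$ on $[0,1]$. Thus
$$
P(bV<x/4)\le\exp\{3x^2/16-(1-e^{-3})x^2\}\le e^{-3x^2/4}.
$$
This is absorbed in each of the three bounds. So we may work on $A'=A(x)\cap\{\hat\beta\le4b\}$, where $\hat\beta=x/V$.

Next we note that
$$
|x^2-m_2(\beta)|+m_4(\beta)\ge\Lambda/16\qquad(\beta>0).\tag{6.5}
$$
For $\beta\ge b/2$ the second term suffices. For $\beta<b/2$, use the pointwise inequality $\chi(bX)^2-\chi(\beta X)^2+\chi(\beta X)^4\ge\frac34\chi(bX)^2$. It is clear when $|bX|\le1$, and otherwise follows from $1-y+y^2\ge3/4$.

Put $c_1=\min(\theta_0,c_0)/16$. Fix $\tau\in(0,1/2]$ with $8C_0\tau\le1$ and $4C_0^2\tau\le c_1$, and let $\varepsilon_1=\tau/2$. Define $\bar s=\min(s,x/\tau)$ and
$$
\Gamma=\theta_0|x^2-m_2(\hat\beta)|-\rho(\hat\beta)+\tau\bar s^2/4-c_1\Lambda/2 .
$$
We claim that, for every real $H$,
$$
P(A',\ \Gamma\ge H)\le Cx^{10}e^{-x^2/2-H}.\tag{6.6}
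$$

Consider the following deterministic grid of parameters:

- $\beta=4be^{-k/x^2}$, $k=0,1,\dots$;
- $\mathbf e$ belongs to a $1/x$-net of the unit sphere;
- $|\eta|\in[0,1]$ is a multiple of $x^{-2}$, and the direction of $\eta$ belongs to a $1/x$-net;
- $\theta=\pm\theta_0$.

For each $\beta$ there are at most $Cx^6$ grid points. At each grid point, $Z=e^\xi/Ee^\xi$ is a product of $n$ independent factors with mean one. The normalizing constant of each factor is at least $cP(|bX|\le1)\ge c(1-x^2/n)\ge c/2$. Hence
$$
E(\beta^2V^2Z)\le CnE\{\beta^2X^2e^{-\beta^2X^2/8}\}.
$$
Since $u^2e^{-u^2/8}\le C\min(u^2,u^{-2})$, the sum of $\beta^2X^2e^{-\beta^2X^2/8}$ over the grid values of $\beta$ is at most $Cx^2\chi(bX)^2$. It follows that
$$
E\sum_{\rm grid}\beta^2V^2Z\le Cx^{10}.\tag{6.7}
$$

Now fix an outcome in $A'$, and choose a grid point as follows. Round $\hat\beta$ down to $\beta$, and round $\tau\bar s/x$ down to $|\eta|$. Take the net directions closest to those of $Y$ and $U$, and give $\theta$ the sign of $x^2-m_2(\hat\beta)$. Then $\beta^2V^2\ge1$, and $m_k(\beta)=m_k(\hat\beta)+O(1)$ for $k=2,3,4$. The rounding of $\beta$ and of the directions costs a factor of at most $1-2x^{-2}$ in the linear terms of $\xi$. Therefore
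$$
\xi\ge x\min(T,x)+\tau\bar s^2-(\tfrac12-\theta)x^2-C .
$$

We have $x\min(T,x)\ge x^2-\tau\bar s^2/2$. If $\bar s=s$, this follows from $T\ge x(1-s^2/n)$ and $x^2/n\le\tau/2$. If $\bar s=x/\tau$, the right side is not positive. Moreover, by the choice of $\tau$,
$$
C_0(|\eta|x\sqrt\Lambda+|\eta|^2x^2)\le C_0(\tau\bar s\sqrt\Lambda+\tau^2\bar s^2)\le\tau\bar s^2/4+c_1\Lambda/2 .
$$
Lemma 6.2 now gives $\log Z\ge x^2/2+\Gamma-C$ at the chosen point. Markov's inequality and (6.7) prove (6.6).

In the regular case $\Gamma\ge c_1\Lambda/2$ by (6.5), and in the pair case $\Gamma\ge-Cx\sqrt\Lambda$. This proves (a) and (b).

For (c) we may assume that $x$ is large. Put $\lambda=\hat\beta/b\le4$, so that $\lambda^2=x^2/(x^2+h)$. By (6.1) and (6.2),
$$
x^2-m_2(\hat\beta)=(1-\lambda^2)x^2+O(\Lambda),\qquad
\rho(\hat\beta)\le|\kappa|+C|1-\lambda^2|x\sqrt\Lambda+C\Lambda .
$$
Thus
$$
\Gamma\ge\theta_0|1-\lambda^2|x^2/2+\tau\bar s^2/4-|\kappa|-C\Lambda .
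$$
If $|h|>x^{3/4}$, then $|1-\lambda^2|x^2\ge x^{3/4}/2$. If $s>x^{3/4}$, then $\bar s\ge x^{3/4}$. In either event $\Gamma\ge cx^{3/4}-|\kappa|$, and (6.6) gives (c). ∎

The next lemma removes the polynomial factor and identifies the leading term.

**Lemma 6.4.** *Consider any sequence of laws, sample sizes, frequencies and admissible pairs such that $x\to\infty$ and $\Lambda\le x^{1/10}$. Put $z=qx^2/n$.*

*(a) In the regular case, $P(R_j\ge z)\le(1+o(1))e^{-z}$.*

*(b) If $r\ge n^{1/4}$, then $P(R_j\ge z)=(1+o(1))e^{-z-\Psi}$, where $\Psi$ is given by (2.1).*

*(c) In the resonant case, if $\Lambda$ is bounded, then $P(R_j\ge z)=(1+o(1))B_0(\kappa)e^{-z+O(\Lambda)}$.*

*Proof.* By (6.2), $x^2/n\to0$. So Lemma 6.3 applies, and $x^2/2=z+o(1)$. Put $\sigma_k=m_k(b)/n$ and $\sigma_*=x\sqrt\Lambda/n$. Then
$$
\sigma_2^2\le\sigma_4\le\sigma_*\le\sigma_2=x^2/n,\qquad|\sigma_1|+|\sigma_3|\le3\sigma_* .
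$$
Let $\mathbf e=(\cos\varphi,\sin\varphi)$, $a_t=\mathbf e\cdot v_t$, $u_t=bX_t$, $M_t=Eg(u_t,a_t)$ and $M(\varphi)=\prod_tM_t$. Let $P_\varphi$ be the measure with density $\prod_tg(u_t,a_t)/M(\varphi)$. Under $P_\varphi$ the $u_t$ remain independent. All estimates below are uniform in $\varphi$.

*Step 1: the normalizing constant.* By (6.4), $M_t=1+(a_t^2-1)\sigma_2/2+O(\sigma_*)$. Since $n\sigma_2\sigma_*\le\Lambda^{3/2}/x$, expansion of the logarithm gives
$$
\log M(\varphi)=nE\langle g(bX,a_t)-1\rangle-\frac{x^4}{8n}\langle(a_t^2-1)^2\rangle+O(\Lambda^{3/2}/x).\tag{6.8}
$$
By (6.4) and (6.2), this implies
$$
\log M(\varphi)=\kappa\cos3\varphi+O(\Lambda).\tag{6.9}
$$
In the regular case we also have $M(\varphi)\le1$ by (1.2).

Suppose that $r\ge n^{1/4}$. For large $n$ we then have $\langle(a_t^2-1)^2\rangle=1/2$. Averages over the $r$th roots of unity and over the circle agree on trigonometric polynomials of degree less than $r$. Hence
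$$
\big|\langle g(u,a_t)\rangle-e^{-u^2/2}B_0(\sqrt2u)\big|\le2e^{-u^2/2}\sum_{k\ge r}\frac{(\sqrt2|u|)^k}{k!}\le2^{1-r}e^{2\sqrt2|u|-u^2/2}\le2^{1-r}e^4 .
$$
So in this case (6.8) becomes $\log M(\varphi)=-\Psi+o(1)$.

*Step 2: the law of $T$ under $P_\varphi$.* Expand $ug(u,a)$ and $u^2g(u,a)$ as in (6.4), and divide by $M_t=1+O(\sigma_2)$. We obtain
$$
E_\varphi u_t=\sigma_1+a_t\sigma_2+\tfrac12(a_t^2-1)\sigma_3+O(\sigma_4),\qquad E_\varphi u_t^2=\sigma_2+a_t\sigma_3+O(\sigma_4).
$$
Also $E_\varphi|u_t|^3=O(\sigma_*)$ and $E_\varphi(u_t^4+u_t^6)=O(\sigma_4)$. In particular, $h=\sum_t u_t^2-x^2$ has mean and variance $O(\Lambda)$. By Chebyshev's inequality,
$$
P_\varphi(|h|>x^{3/4})\le C(\Lambda+\Lambda^2)x^{-3/2}=o(1/x).\tag{6.10}
$$

We approximate $Y/V$ by the sum of independent vectors
$$
W=\frac{bY}x-\frac h{2x}\,\mathbf e=\frac x2\,\mathbf e+\frac1x\sum_t\Big(u_tv_t-\frac{u_t^2}2\,\mathbf e\Big).
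$$
We have $\langle v_t\rangle=0$, $\langle a_tv_t\rangle=\mathbf e$ and $\langle v_tv_t'\rangle=\mathrm{Id}$. In the regular case we also have $\langle a_t^2v_t\rangle=0$. Hence $E_\varphi W=x\mathbf e+\nu$, where $|\nu|=O(\Lambda/x)=o(1)$ in the regular case and $|\nu|=O(\sqrt\Lambda)=O(1)$ in case (c).

Further, $\operatorname{Cov}_\varphi W=\mathrm{Id}+O(\sqrt\Lambda/x)$. The third absolute central moments of the summands add up to $O(n\sigma_*/x^3)=o(1/x)$. Let $N$ be Gaussian with the mean and covariance of $W$. By (B), the laws of $W$ and $N$ differ by $o(1/x)$ on all discs, and hence on all annuli. In particular,
$$
P_\varphi(|W-x\mathbf e|>x^{1/8})=o(1/x).\tag{6.11}
$$
Outside the events in (6.10) and (6.11),
$$
\frac YV=\frac{bY}x\Big(1+\frac h{x^2}\Big)^{-1/2}=W+O\Big(\frac{x^{1/8}|h|}{x^2}+\frac{h^2}{x^3}\Big)=W+O(x^{-9/8}).
$$

The density of $|N|$ at a given radius is the integral of the density of $N$ over the circle of that radius. It is bounded by an absolute constant, since a circle meets a disc of radius $k$ in length at most $2\pi k$. At radii $x+o(1)$ it equals $(2\pi)^{-1/2}e^{-(\nu\cdot\mathbf e)^2/2}+o(1)$, because the circle translated by $-x\mathbf e$ converges locally to the line orthogonal to $\mathbf e$.

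Let $y=x+o(1/x)$ be deterministic. Put $\zeta=x(T-y)$ and $D_y=\{T\ge y,\ |h|\le x^{3/4}\}$. The preceding estimates show that, uniformly in $w\ge0$,
$$
xP_\varphi(D_y,\ \zeta\le w)=xP(y\le|N|\le y+w/x)+o(1).
$$
Integrate against $\alpha e^{-\alpha w}\,dw$ and use dominated convergence. For each fixed $\alpha>0$ we get
$$
\sqrt{2\pi}\,xE_\varphi(e^{-\alpha\zeta};D_y)=\alpha^{-1}e^{-(\nu\cdot\mathbf e)^2/2}+o(1).\tag{6.12}
$$

*Step 3: mixing over the phase.* The average of $\prod_tg(u_t,a_t)$ over $\varphi$ is $L=B_0(b|Y|)e^{-b^2V^2/2}$. Therefore
$$
P(D_y)=\frac1{2\pi}\int_0^{2\pi}M(\varphi)\,E_\varphi(L^{-1};D_y)\,d\varphi .
$$
On $D_y$ put $\tilde x=bV=x+O(x^{-1/4})$. Then $b|Y|=T\tilde x\to\infty$, and
$$
\tilde x^2/2-T\tilde x=(\tilde x-y)^2/2-y^2/2-\zeta\tilde x/x .
$$
Using $T=y\exp\{O(\zeta/x^2)\}$ and the asymptotics of $B_0$, we find, uniformly on $D_y$,
$$
L^{-1}=(1+o(1))\sqrt{2\pi T\tilde x}\;e^{\tilde x^2/2-T\tilde x}=(1+o(1))\sqrt{2\pi}\,x\,e^{-z}e^{-(1+o(1))\zeta}.
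$$
Apply (6.12) with $\alpha$ on either side of $1$, and then let $\alpha\to1$. This yields
$$
P(D_y)=(1+o(1))\,\frac{e^{-z}}{2\pi}\int_0^{2\pi}M(\varphi)e^{-(\nu\cdot\mathbf e)^2/2}\,d\varphi.\tag{6.13}
$$

Take $y^2=x^2-x^{7/2}/n$. Since $x^{7/2}/n\le\Lambda/\sqrt x\to0$, this $y$ is allowed. By (6.3),
$$
D_x\subset\{R_j\ge z\}\subset D_y\cup\big(A(x)\cap\{\max(|h|,s)>x^{3/4}\}\big).
$$
By (6.9), the right side of (6.13) is at least $cx^{-1}e^{-z+|\kappa|-C\Lambda}$. So Lemma 6.3(c) shows that the last event is negligible, and (6.13) holds with $P(R_j\ge z)$ on the left. Assertions (a)–(c) now follow from Step 1 and the bounds on $\nu$. ∎

### 6.2. Proofs for Section 3

**Proof of Theorem 3.1.** In the range considered, $z/n\to0$ and $b^2\sim2z/n$. Hence $\Lambda=m_4(b)$ lies between two constant multiples of $\Delta_n(z)=m_4(\sqrt{z/n})$. By Lemma 6.1 and the expansion
$$
1-e^{-u^2/2}B_0(\sqrt2u)=u^4/16+O(u^6),\tag{6.14}
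$$
the left side of (6.14) lies between two constant multiples of $\chi(u)^4$. Also $z^2/n\le m_2(b)^2/n\le\Lambda$. This proves the bounds on $\Psi_n$.

We may assume $p\le3$. Put $d=p/2-1$ and $z_0=\log q+(d/2)\log n$.

First let $z\le z_0$. The denominator of $R_j$ is $\bar I=(V^2-|U|^2/n)/(2q)$. The von Bahr–Esseen inequality [2] gives $E|V^2-n|^{p/2}\le2nE|X^2-1|^{p/2}$, and $E|U|^2\le2n$. Thus
$$
P\{|\bar I-1|>(\log n)^{-2}\}=O(n^{-d}\log^3n)=o(G_n(z_0)).
$$
Multiplying $z$ by $1\pm(\log n)^{-2}$ changes $G_n(z)$ by a factor $1+o(1)$. So (A) gives $P(F_n\ge z)\sim G_n(z)$ uniformly. In this range $|m_3(b)|+m_4(b)\le2nb^pE|X|^p\to0$, and (3.1) follows.

Now let $z\ge z_0$, so that $G_n(z)\sim qe^{-z}$. Put $x^2=nz/q$. Since $EX=0$,
$$
|m_1(b)|\le nE(|bX|;|bX|>1)\le(nb^2\Lambda)^{1/2}\le2x\sqrt\Lambda .
$$
So $(x,b)$ is admissible, with $\Lambda$ bounded. Lemma 6.4 holds along arbitrary sequences, and is therefore uniform in $j$ and $z$. At most $\sqrt n$ frequencies have order less than $n^{1/4}$, and the regular ones among them are negligible by part (a) of that lemma. Hence
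$$
\sum_{j\le q}P(R_j\ge z)=(1+o(1))e^{-z}\big\{qe^{-\Psi_n(z)}+\mathbf 1_{\{3\mid n\}}B_0(\kappa_n(z))e^{O(\Delta_n(z))}\big\}.
$$

The pair $(\sqrt2x,b_n(2z))$ is admissible for the same reason, and $\Delta_n(2z)\le4K$. By Lemma 6.3(b),
$$
\sum_{j<k}P(R_j\ge z,\ R_k\ge z)\le q^2e^{-2z+O(\sqrt z)}=o(qe^{-z}),
$$
because $\log q\le z/(1+d/2)$. Bonferroni's inequalities complete the proof. ∎

**Proof of Theorem 3.2.** Suppose that the two conditions hold. By (6.1), $|\kappa_n(z)|\le|\kappa_n(z_n)|+o(1)$ uniformly in $z\le z_n$. So the right side of (3.1) tends to $1$ uniformly.

Conversely, assume (1.1). Put $z_n'=z_n$ if $\Delta_n(z_n)\le1$, and otherwise choose $z_n'<z_n$ with $\Delta_n(z_n')=1$. Along multiples of three, (3.1) gives $B_0(\kappa_n(z_n'))=O(n)$, so $|\kappa_n(z_n')|\le(1+o(1))\log n$.

Since $b_n(z_n'/4)=(1/2+o(1))b_n(z_n')$, relation (6.1) gives $|\kappa_n(z_n'/4)|\le(1/8+o(1))\log n$ along these $n$. Thus the second term of (3.1) tends to zero at $z=z_n'/4$, and (1.1) forces $\Psi_n(z_n'/4)\to0$. It follows that
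$$
\Delta_n(z_n')\le16\Delta_n(z_n'/4)\to0 .
$$
So $z_n'=z_n$ for large $n$, and the first condition holds. The second now follows from (3.1) at $z=z_n$. ∎

**Proof of Corollary 3.1.** We apply Theorem 3.2, with $b=b_n(z_n)$.

(i) Let $P(|X|>u)=O(u^{-3})$, and assume without loss of generality that $1\le z_n=o(n^{1/3})$. Then $nb^3\to0$. Integration by parts gives $m_4(b)\le Cnb^3\to0$ and $|m_3(b)|\le Cnb^3\log(1/b)=o(\log n)$. So both conditions hold.

Conversely, suppose that $u_k^3P(|X|>u_k)\to\infty$ for some $u_k\to\infty$. Put $n_k=\lceil1/P(|X|>u_k)\rceil$ and $z_{n_k}=n_k/u_k^2$. Then $z_{n_k}=o(n_k^{1/3})$, while $\Delta_{n_k}(z_{n_k})\ge1$. Thus (1.1) fails.

(ii), (iii) For $p<4$ and $z_n=O(n^{1-2/p})$, the variable $n\min(z_n^2X^4/n^2,1)$ is at most $C|X|^p$ and tends to zero. Hence $\Delta_n(z_n)\to0$. For $p=4$ use $\Delta_n(z)\le z^2EX^4/n$. In each case $nb^p=O(1)$. Finally, $|m_3(b)|\le nb^pE|X|^p$ for $p\le3$, and $|m_3(b)-nb^3\gamma|\le nb^pE|X|^p$ for $p>3$. So $\kappa_n(z_n)$ is bounded whenever the second condition is needed.

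(iv) This follows from $\Delta_n(z)\ge c\min(z^2/n,n)$.

(v) Here $\Delta_n(\lambda z_n^*)\to0$, because $p>3$. By dominated convergence, $\kappa_n(z)\sim\gamma z^{3/2}/(3\sqrt n)$ when $z/n\to0$. Thus $B_0(\kappa_n(\lambda z_n^*))=n^{\lambda^{3/2}+o(1)}$, and Theorems 3.1 and 3.2 give the result. ∎

**Proof of Corollary 3.2.** By (6.14) and dominated convergence, $\Psi_n(z)=(EX^4+1)z^2/(4n)+o(1)$. Also $m_2(b)=nb^2+O(nb^4)$ and $m_3(b)=nb^3\gamma+O(nb^4)$. These give
$$
\kappa_n(z)=\frac{\gamma z^{3/2}}{3\sqrt n}+O(z^2/n)+o(1).
$$
Insert both expressions in (3.1), and use the Lipschitz property of $\log B_0$. ∎

### 6.3. Proof for Section 4

**Proof of Theorem 4.1.** The bound is trivial for $z\le\log q$, so let $z>\log q$ with $n$ large. Take $\varepsilon_0=\varepsilon_1/4$. Then $x^2=nz/q$ satisfies $2z\le x^2\le\varepsilon_1n$.

Suppose first that $X$ has an everywhere positive density. For $b>0$, the equation $E\chi(b(X-\mu))=0$ has a unique solution $\mu(b)$, which is continuous in $b$. Consider the continuous function $E\chi(b(X-\mu(b)))^2$. As $b\to0$ we have $bX\to0$ in probability, which forces $b\mu(b)\to0$, so the function tends to $0$. As $b\to\infty$ it tends to $1$, since $\sup_\mu P(|X-\mu|\le1/b)\to0$.

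Hence the function takes the value $x^2/n$ at some $b$. Replacing $X$ by $X-\mu(b)$ leaves every $R_j$ unchanged, and makes $(x,b)$ admissible.

Take any sequence of such laws, of regular frequencies and of levels $z\in(\log q,\varepsilon_0n]$, with $n\to\infty$. Along the terms with $\Lambda\le x^{1/10}$, Lemma 6.4(a) gives $\limsup e^zP(R_j\ge z)\le1$. Along the remaining terms, Lemma 6.3(a) gives
$$
e^zP(R_j\ge z)\le Cx^{10}\exp(-cx^{1/10})\to0 .
$$
So there is a universal sequence $\delta_n\to0$ with $P(R_j\ge z)\le(1+\delta_n)e^{-z}$ for all these laws, frequencies and levels.

For an arbitrary law, add to each $X_t$ an independent Gaussian variable, and let its variance tend to zero with $n$ fixed. With the convention $0/0=0$, $R_j$ is a lower semicontinuous function of the sample. Fatou's lemma therefore gives $P(R_j>z')\le(1+\delta_n)e^{-z'}$ for $\log q<z'<z$. Let $z'\uparrow z$, and sum over the regular frequencies. ∎

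## References

[1] Akashi, F., Liu, Y. and Taniguchi, M. (2015). An empirical likelihood approach for symmetric α-stable processes. *Bernoulli* **21** 2093–2119.

[2] von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36** 299–303.

[3] Bentkus, V. (2005). A Lyapunov-type bound in $\mathbb R^d$. *Theory Probab. Appl.* **49** 311–323.

[4] Davis, R.A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence. *Ann. Probab.* **27** 522–536.

[5] de la Peña, V.H., Lai, T.L. and Shao, Q.-M. (2009). *Self-Normalized Processes: Limit Theory and Statistical Applications*. Berlin: Springer.

[6] Fisher, R.A. (1929). Tests of significance in harmonic analysis. *Proc. R. Soc. Lond. Ser. A* **125** 54–59.

[7] Jing, B.-Y., Liu, Y., Wang, S. and Zhou, W. (2026). A geometric proof of multivariate self-normalized moderate deviations via ridge regularization. arXiv:2611.05822.

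[8] Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* **31** 2167–2215.

[9] Klüppelberg, C. and Mikosch, T. (1994). Some limit theory for the self-normalised periodogram of stable processes. *Scand. J. Stat.* **21** 485–491.

[10] Lin, Z. and Liu, W. (2009). On maxima of periodograms of stationary processes. *Ann. Statist.* **37** 2676–2695.

[11] Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Sharp moderate deviations and uniform Berry–Esseen bounds for Hotelling's $T^2$-statistic via Stein's method. arXiv:2611.08074.

[12] Liu, W. and Shao, Q.-M. (2010). Cramér-type moderate deviation for the maximum of the periodogram with application to simultaneous tests in gene expression time series. *Ann. Statist.* **38** 1913–1935. Theorem numbers refer to arXiv:0908.1145.

[13] Mikosch, T., Resnick, S. and Samorodnitsky, G. (2000). The maximum of the periodogram for a heavy-tailed sequence. *Ann. Probab.* **28** 885–908.

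[14] Shao, Q.-M. (1999). A Cramér type large deviation result for Student's $t$-statistic. *J. Theoret. Probab.* **12** 385–398.

[15] Soni, R.P. (1965). On an inequality for modified Bessel functions. *J. Math. and Phys.* **44** 406–407.

[16] Wang, Q. (2005). Limit theorems for self-normalized large deviation. *Electron. J. Probab.* **10** 1260–1285.
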